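\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{mathpazo,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\clip}{clip}
\DeclareMathOperator{\ramp}{ramp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\last}{last}
\DeclareMathOperator{\Sw}{Sw}
\newcommand{\eps}{\varepsilon}

\title{On the Query Complexity of Finding Fixed Points for\\ Contractions in a Known Metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many queries are needed to find an approximate fixed point of a contraction when the metric is fixed in advance and known to the algorithm. Polynomially many suffice for every $\ell_p$ metric. Haslebacher, Lill, Schnider, and Weber \cite{HLSW} asked whether some fixed metric forces superpolynomially many. We show that one does. We construct a metric on $[0,1]^n$, within a factor $1+2^{-n}$ of the $\ell_\infty$ metric, in which finding a $2^{-n^2}$-approximate fixed point of a $(1-2^{-n^2})$-contraction takes $n^{\Omega(\log n/\log\log n)}$ randomized or quantum queries. An equally hard metric exists within a factor $1+o(1)$ of the $\ell_1$ metric, and within a factor $\sqrt2+o(1)$ of every $\ell_p$ metric.
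\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Value iteration, many equilibrium computations, and many numerical solvers rest on Banach's theorem \cite{Banach}: a map that multiplies distances by at most $\lambda<1$ has a unique fixed point, and iteration finds it. On a space of bounded diameter, iteration reaches residual $\eps$ in $O(\frac1{1-\lambda}\log\frac1\eps)$ steps. This is exponential in the bit length of $\lambda$, and applications such as stochastic games produce factors exponentially close to one. An algorithm on $[0,1]^n$ is therefore called \emph{query-efficient} only if it evaluates the map $\operatorname{poly}(n,\log\frac1\eps,\log\frac1{1-\lambda})$ times.

\paragraph{From one norm to many.}
Query-efficient algorithms for the Euclidean metric are classical \cite{HKS}. Chen, Li, and Yannakakis \cite{CLY} found one for $\ell_\infty$, with $O(n\log\frac1\eps)$ queries. Haslebacher, Lill, Schnider, and Weber \cite{HLSW} then covered all $\ell_p$ metrics with $O(n^2(\log\frac1\eps+\log\frac1{1-\lambda}))$ queries. Recent preprints even achieve polynomial time, for fixed even $p$ \cite{DFZ}, for $p=\infty$ (a result of OpenAI, presented in \cite{Fearnley}), and for every fixed finite $p$ \cite{Allp}. The query bounds start from a fact that holds in every metric space: the fixed point is closer to $f(x)$ than to $x$.

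\paragraph{The missing lower bound.}
The known hardness results for general metrics put the difficulty into the metric. Daskalakis, Tzamos, and Zampetakis \cite{DTZ} prove $\mathsf{CLS}$-completeness when a circuit for the metric is part of the input. Chang and Lyuu \cite{CL} prove lower bounds on finite spaces whose distances must be queried. Neither result applies to an algorithm that already knows all distances. For the $\ell_p$ metrics, Diakonikolas, Guzm\'an, and Mart\'inez-Rubio \cite{DGM} prove a lower bound of $\Omega(n\log(1/\eps)/\log n)$ at high accuracy. For Tarski's theorem, a superpolynomial bound on a known lattice has recently been obtained \cite{CGLRY}. For Banach's theorem, the following question is posed in \cite[Section~1.3]{HLSW}.
\begin{center}
\setlength{\fboxsep}{7pt}
\fbox{\begin{minipage}{0.88\linewidth}
\textit{Is there a fixed metric in which contractions admit no query-efficient fixed-point algorithm?}
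\end{minipage}}
\end{center}
A meaningful answer must respect the geometry of the cube. An arbitrary bijection can carry a space of much larger dimension onto $[0,1]^n$, after which $n$ no longer measures anything. We therefore look for metrics within a small factor of a norm.

\paragraph{The short-cycle barrier.}
The usual way to prove such a bound is to hide a long path and to send points off the path back toward its start. This fails when one metric must serve all instances. If $f$ and $g$ contract the same metric, so does $g\circ f$. Hence there is a cycle
\[
x\ \xrightarrow{\ f\ }\ x'\ \xrightarrow{\ g\ }\ x .
\]
No point of the space is approached by both steps, so no third contraction can agree with both unless $x=x'$. An algorithm that can locate such cycles thus learns something about the fixed point. In a hidden-path family they are easy to locate: $f$ takes the first step of its path, and $g$ undoes it. Longer compositions give longer cycles with the same effect. Our main task is to build a family in which \emph{every} short cycle, through any mixture of instances, reaches the end of one of their paths.

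\subsection{Our contributions and techniques}

\paragraph{1. A superpolynomial lower bound in a known metric.}
We answer the question affirmatively (Theorem~\ref{thm:main}). For all large $n$, there is a metric $d$ on $[0,1]^n$ with
\[
\|x-y\|_\infty\le d(x,y)\le(1+2^{-n})\|x-y\|_\infty
\]
in which the problem with $\eps=1-\lambda=2^{-n^2}$ requires
\[
\boxed{\quad n^{\Omega(\log n/\log\log n)}\ \text{ queries.}\quad}
\]
The algorithm may depend arbitrarily on $d$, and every hard instance is a contraction on the entire cube. The same bound holds within a factor $2^{\min\{1/p,\,1-1/p\}}+o(1)$ of each $\ell_p$ metric, and for quantum algorithms.

\paragraph{2. Storing a key without revealing it.}
An instance is a string of $D^k$ random keys, and a query reveals essentially one new key (Proposition~\ref{prop:leak}). The cube cannot store that many keys, so a system of level $j$ runs a system of level $j-1$ on $D$ substrings in turn and keeps only the last key of each. This checkpointing pattern is familiar from reversible computation \cite{Bennett} and from lower bounds for continuous local search \cite{HY}. To store a checkpoint we use a \emph{ratchet}. It has a height $H^\kappa$ for each possible key $\kappa$, resting on a \emph{floor} $\psi_\kappa(y)$ that depends on the state $y$ of the lower system. When $y$ moves to $y'$, wrong keys stay on their floors, while the correct key follows the nonexpansive rule
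\[
H^\kappa\ \longmapsto\ \max\{\psi_\kappa(y'),\,H^\kappa+\gamma\}.
\]
As long as its floor rises by at least $\gamma$, the correct key looks exactly like the wrong ones.

\paragraph{3. Elections and rising floors.}
We need almost all floors to rise along every step that the lower system takes before it finishes. Such floors exist if those steps form no short cycle (Proposition~\ref{prop:floors}). The proof uses region growing for feedback sets in digraphs, a method of Seymour \cite{Seymour} and Even et al.\ \cite{ENSS}. To exclude short cycles, we run several copies of each system in series. When different instances act along a cycle, the first copy stops at a key on which they disagree. An averaging register then holds a vote, and only the \emph{smaller} side may act on the next copy. After logarithmically many copies the survivors agree, and they finish (Proposition~\ref{prop:election}). Each level multiplies the number of keys by $D$, but multiplies the dimension and the bit precision by only $\operatorname{polylog}D$.

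\paragraph{4. One metric for all instances.}
We transfer the maps to the cube so that every composition of $t$ of them has Lipschitz constant at most $\Lambda\lambda^t$, where $\Lambda$ is the distortion stated above (Proposition~\ref{prop:cube}). A supremum over all compositions then defines a metric that they all contract. This last step is the classical construction behind extremal norms \cite{RS} and converses to Banach's theorem \cite{Meyers,DTZ}.

\subsection{Organization and AI disclosure}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:problem} states the main theorem. Section~\ref{sec:family} constructs the hard family, with proofs in Appendix~\ref{app:family}. Section~\ref{sec:metric} constructs the metric. Appendix~\ref{app:metric} contains its proofs and completes the lower bound. This manuscript was produced by an AI system, and its proofs have not been refereed or machine-checked.

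\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
We write $[m]=\{1,\dots,m\}$ and $t_+=\max\{t,0\}$. Logarithms have base two. Let
\[
\clip(t)=\min\{1,t_+\},\qquad \ramp_c(t)=\clip\bigl(10(t-c)\bigr).
\]
Thus $\ramp_c(t)$ is $0$ for $t\le c$ and $1$ for $t\ge c+0.1$. An unmarked norm $\|\cdot\|$ is the maximum norm, and Lipschitz constants refer to it unless we say otherwise. The only outside results used in the proofs are the minimax theorem for finite games and Hoeffding's inequality. The latter says that the mean of $m$ independent $[0,1]$-valued variables exceeds its expectation by $t$ with probability at most $e^{-2mt^2}$.

\paragraph{Parameters.}
Throughout, $n$ is sufficiently large and $k$ is the largest integer with $k^{16k}\le n$. Put
\begin{gather*}
D=k^{4k},\qquad M=2^{k^3},\qquad \ell=k^3+1,\qquad Q=D^k,\qquad w=M^{-3D^2},\\
\eta=2^{-n},\qquad \delta=2^{-2n},\qquad a=2^{-3n},\qquad \eps=1-\lambda=2^{-n^2}.
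\end{gather*}
Since $\log n=\Theta(k\log k)$, we have $Q=n^{\Theta(\log n/\log\log n)}$. We use the following estimates freely:
\begin{equation}\label{eq:param}
(8\ell)^k\le D\le n^{1/4},\qquad nQ=M^{o(1)},\qquad M/w=2^{o(n)} .
\end{equation}
A \emph{key} is an element of $[M]$. A \emph{string of level $j$} is a sequence $\sigma$ of $D^j$ keys, and $\last(\sigma)$ is its last key.

\paragraph{Registers and tame maps.}
Our state spaces are subsets of unit cubes whose coordinates are grouped into an ordered list of at most $D^2$ \emph{registers}. The $t$th register $R$ has weight $W_R=M^{-3t}$. For a vector $v$ with part $v_R$ in $R$, set
\[
\|v\|_R=W_R\|v_R\|,\qquad \|v\|_W=\max_R\|v\|_R,\qquad\text{so that}\quad w\|v\|\le\|v\|_W\le\|v\|.
\]
A real function $\varphi$ on the space is \emph{$R$-tame} if, for all $x,\tilde x$,
\begin{equation}\label{eq:tame}
W_R\,|\varphi(x)-\varphi(\tilde x)|\le\max\bigl\{\|x-\tilde x\|_R,\ \|x-\tilde x\|_W/M\bigr\}.
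\end{equation}
A self-map is \emph{tame} if, for every $R$, its output coordinates in $R$ are $R$-tame. Tame maps are nonexpansive for $\|\cdot\|_W$. When a space occurs as a block of consecutive registers in a larger one, all its weights are multiplied by one factor, so tameness is preserved.

\paragraph{Short cycles.}
Let $(f_\sigma)$ be a family of self-maps of a set with a pseudometric $\rho$. A \emph{short cycle} is a sequence of \emph{steps} $(x_t,\sigma_t)$, indexed by $t\in\mathbb Z/q\mathbb Z$ with $1\le q\le M$, such that
\[
\sum_t\rho\bigl(f_{\sigma_t}(x_t),x_{t+1}\bigr)\le1 .
\]
We call the passage from $f_{\sigma_t}(x_t)$ to $x_{t+1}$ a \emph{jump}.

\section{The Fixed-Metric Problem and Its Complexity}\label{sec:problem}

In the problem below, the metric is a parameter, just as $p$ is for $\ell_p$ contractions.

\begin{definition}[$d$-\textsc{Contraction}]
Fix a complete metric $d$ on $[0,1]^n$ and numbers $\eps>0$ and $\lambda<1$. The input is an oracle for a map $F\colon[0,1]^n\to[0,1]^n$ with $d(F(x),F(y))\le\lambda\,d(x,y)$ for all $x,y$. A valid output is a point $x$ with $d(x,F(x))\le\eps$.
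\end{definition}

\begin{remark}
Only evaluations of $F$ are counted. A randomized algorithm may query arbitrary real points and receives exact answers. A quantum algorithm may query superpositions over any finite set of points that it chooses in advance.
\end{remark}

\begin{theorem}\label{thm:main}
There is a constant $c>0$ such that, for all sufficiently large $n$ and every $p\in[1,\infty]$, some metric $d$ on $[0,1]^n$ has the following properties.
\begin{enumerate}
\item For all $x,y$, we have $\|x-y\|_p\le d(x,y)\le\Lambda\|x-y\|_p$, where
\begin{equation}\label{eq:Lambda}
\Lambda=1+2^{-n}\quad\text{if }p=\infty,\qquad
\Lambda=2^{\min\{1/p,\,1-1/p\}}+o(1)\quad\text{if }p<\infty .
\end{equation}
\item For $\eps=1-\lambda=2^{-n^2}$, there is a finitely supported distribution on inputs of $d$-\textsc{Contraction} on which every randomized or quantum algorithm with at most $n^{c\log n/\log\log n}$ queries succeeds with probability $o(1)$.
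\end{enumerate}
Both $o(1)$ terms are uniform in $p$.
\end{theorem}

The proof combines the propositions of the next two sections and appears in Appendix~\ref{app:main}.

\section{A Recursive Family of Nonexpansive Maps}\label{sec:family}

For $0\le j\le k$ we define a space $Y_j$, a self-map $f_\sigma$ of $Y_j$ for each string $\sigma$ of level $j$, and a pseudometric $\rho_j$ that we call the \emph{ruler}. We also define \emph{readouts} $o_\kappa\colon Y_j\to[0,1]$ for $\kappa\in[M]$. The readouts are $4M$-Lipschitz, and at most one of them is positive at any point. Only the maps depend on $\sigma$.

\paragraph{Level zero.}
The space $Y_0=[0,1]$ is one register. Set $\gamma_0=\delta$ and
\[
f_\kappa(y)=\max\Bigl\{y-\frac1{8M^2},\,\frac\kappa M\Bigr\},\qquad
o_\kappa(y)=\clip\Bigl(2-4M\Bigl|y-\frac\kappa M\Bigr|\Bigr),\qquad
\rho_0(y,\tilde y)=\frac{|y-\tilde y|}\delta .
\]

\paragraph{The space at level $j$.}
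Suppose that level $j-1$ is defined. Let $N_{j-1}$ be the least number of parts in a partition of $Y_{j-1}$ into sets of $\rho_{j-1}$-diameter at most $1/(3M)$, and put
\begin{equation}\label{eq:gamma}
\gamma_j=\frac{a\,\gamma_{j-1}}{60\,MD\,N_{j-1}^2}.
\end{equation}
Fix $a$-Lipschitz functions $\psi_\kappa\colon Y_{j-1}\to[0,a]$ for $\kappa\in[M]$. These are the \emph{floors} of level $j$. They are arbitrary for now, and Proposition~\ref{prop:floors} will choose them.

A \emph{stage} is a tuple $z=(H_1,\dots,H_D,y,r)$ with $y\in Y_{j-1}$, $r\in[0,1]$, and $H_i\in[0,1]^M$, subject to
\begin{equation}\label{eq:ratchet}
H_i^\kappa\ge\psi_\kappa(y)\ \text{ for all }\kappa,\quad\text{with strict inequality for at most one }\kappa\text{ for each }i.
\end{equation}
Each $H_i$ is one register, a \emph{ratchet of level $j$} with \emph{fiber} $y$. One-coordinate registers, such as $r$ and $Y_0$, are \emph{plain}. Let $Z_j$ be the set of stages and let $Y_j=Z_j^{\,\ell}$. Registers are always ordered as written. For $x=(z_1,\dots,z_\ell)\in Y_j$, the readout is $o_\kappa(x)=\ramp_{0.2}(H_D^\kappa)$, where $H_D$ is taken from $z_\ell$.

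\paragraph{Switching between maps.}
To pass continuously from one map to another, we shrink the output to a point in between. For $s\in[0,1]$, define $S_s$ on each of these spaces by recursion on the level. It acts on a plain register $r$, and on a ratchet $H$ of level $j$ with fiber $y$, by
\[
r\mapsto\min\{r,(k+1)s\},\qquad
H^\kappa\mapsto\max\bigl\{\psi_\kappa(S_sy),\ \min\{H^\kappa,(k+1)s-j\}\bigr\}.
\]
If $(k+1)s\ge j$, then $S_sy=y$. Otherwise the whole ratchet lands on its floors. In both cases \eqref{eq:ratchet} is preserved. The map $S_1$ is the identity, and $S_0$ is constant.

Given self-maps $F_i$ and \emph{gates} $s_i\in[0,1]$, at most one of them positive, define $\Sw\bigl((s_i,F_i)_i\bigr)$ to be $S_{s_i}\circ F_i$ if $s_i>0$, and $S_0$ if all gates vanish.

\paragraph{The stage map.}
Cut a string $\sigma$ of level $j$ into consecutive strings $\sigma^1,\dots,\sigma^D$ of level $j-1$. Its \emph{checkpoints} are the keys $\kappa_i=\last(\sigma^i)$. For a stage $z$, let $u_0=1$ and, for $i\in[D]$,
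\begin{gather*}
h_i=H_i^{\kappa_i},\qquad u_i=\min\{h_1,\dots,h_i\},\\
s_i=\min\{\ramp_{0.2}(u_{i-1}),\,1-\ramp_{0.1}(h_i)\},\qquad c_i=\ramp_{0.3}(u_{i-1}).
\end{gather*}
The gate $s_i$ selects the $i$th substring, and the cap $c_i$ enables the $i$th ratchet. At most one gate is positive, because $s_i>0$ requires $h_i<0.2$, while any later positive gate requires $h_i>0.2$. The \emph{vote} of $\sigma$ at $z$ is
\[
v_\sigma(z)=\max_{i\in[D]}\min\{s_i,\,o_{\kappa_i}(y)\}.
\]
The stage map $G_\sigma(z)=(\bar H_1,\dots,\bar H_D,\bar y,\bar r)\in Z_j$ is given by
\begin{equation}\label{eq:stage}
\begin{aligned}
\bar y&=\Sw\bigl((s_i,f_{\sigma^i})_{i\in[D]}\bigr)(y),\\
\bar H_i^{\kappa_i}&=\max\Bigl\{\psi_{\kappa_i}(\bar y),\ \min\bigl\{c_i,\ \max\{h_i+\gamma_j,\ \eta\,o_{\kappa_i}(y)\}\bigr\}\Bigr\},\\
\bar H_i^{\kappa}&=\psi_\kappa(\bar y)\qquad\text{for }\kappa\ne\kappa_i,\\
\bar r&=(1-M^{-3})\,r+M^{-3}\,v_\sigma(z).
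\end{aligned}
\end{equation}

\paragraph{The election.}
The register $r$ averages votes, and the function
\[
\chi(r)=\clip\bigl(2-8M\dist(r,[1/M,1/2])\bigr)
\]
names the winning side. For $x=(z_1,\dots,z_\ell)$, let $r_m$ be the last register of $z_m$. The \emph{activities} of $\sigma$ at $x$ are
\begin{equation}\label{eq:activity}
\alpha_1=1,\qquad \alpha_{m+1}=\min\bigl\{\alpha_m,\ 1-|v_\sigma(z_m)-\chi(r_m)|\bigr\}.
\end{equation}
The $m$th stage of $f_\sigma(x)$ is
\begin{equation}\label{eq:f}
\Sw\Bigl(\bigl((2\alpha_m-1)_+,\,G_\sigma\bigr),\ \bigl((1-2\alpha_m)_+,\,\mathrm{id}\bigr)\Bigr)(z_m).
\end{equation}
It equals $G_\sigma(z_m)$ when $\alpha_m=1$, and $z_m$ when $\alpha_m=0$.

\paragraph{The ruler.}
Resolving all coordinates at scale $\gamma_j$ would make $N_j$ too large. We resolve just one number per stage at that scale. With $\widehat H_i=\max_\kappa H_i^\kappa$, and with the empty minimum equal to $1$, the \emph{progress} of a stage is
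\[
\Phi(z)=\sum_{i=1}^D\min\Bigl\{\widehat H_i,\ \ramp_{0.5}\Bigl(\min_{i'<i}\widehat H_{i'}\Bigr)\Bigr\}.
\]
On $Z_j$, define
\[
\rho_j(z,\tilde z)=\max\Bigl\{\frac{\|z-\tilde z\|}{\delta},\ \rho_{j-1}(y,\tilde y),\ \frac{2\,|\Phi(z)-\Phi(\tilde z)|}{\gamma_j}\Bigr\}.
\]
On $Y_j$, let $\rho_j$ be the maximum of this quantity over the $\ell$ stages. Short cycles at level $j$ are always measured with $\rho_j$.

\medskip
The first two properties of the construction hold for every choice of floors.

\begin{proposition}[Size and regularity]\label{prop:size}
For $0\le j\le k$, the space $Y_j$ has at most $D^2$ registers and every $f_\sigma$ is tame. Moreover,
\[
\log N_j\le5n^{3/2},\qquad \log(1/\gamma_j)\le5n^{3/2},\qquad \rho_j(x,\tilde x)\le\frac{20D}{\gamma_j}\|x-\tilde x\| .
\]
\end{proposition}

\begin{proposition}[Every short cycle finishes]\label{prop:election}
For every short cycle $(x_t,\sigma_t)_t$ in $Y_j$, there is a key $\kappa$, equal to $\last(\sigma_t)$ for some $t$, such that $o_\kappa(x_t)=1$ for all $t$.
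\end{proposition}

Call a step $(y,\sigma)$ \emph{unfinished} if $o_{\last(\sigma)}(y)=0$. By Proposition~\ref{prop:election}, no short cycle consists only of unfinished steps. This is what allows us to choose the floors of the next level.

\begin{proposition}[Rising floors]\label{prop:floors}
Let $1\le j\le k$. Given level $j-1$, the floors of level $j$ can be chosen so that, for every unfinished step $(y,\sigma)$ of level $j-1$, the inequality
\begin{equation}\label{eq:rise}
\psi_\kappa(f_\sigma(y))\ge\psi_\kappa(y)+\gamma_j
\end{equation}
holds for all but at most $M^{2/3}$ keys $\kappa$.
\end{proposition}

From now on the floors are chosen in this way, for $j=1,\dots,k$ in turn. We write $\sigma[q]$ for the $q$th key of $\sigma$.

\begin{proposition}[One key per query]\label{prop:leak}
Let $x\in Y_j$ and $q\in[D^j]$. Fix the first $q-1$ keys of a string $\sigma$ of level $j$, and draw the others independently and uniformly. There is a function $g\colon[M]\to Y_j$, depending only on $x$ and the fixed keys, such that
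\[
\Pr\bigl[f_\sigma(x)\ne g(\sigma[q])\bigr]\le\beta_j:=(4\ell)^jM^{-1/3}.
\]
\end{proposition}

The four propositions are proved in Appendix~\ref{app:family}.

\section{A Common Contracting Metric}\label{sec:metric}

The maps $f_\sigma$ are only nonexpansive, and $Y_k$ has far more than $n$ coordinates. A small damping makes the maps strict contractions. Since at most one coordinate of a ratchet is above its floor, a ratchet can also be drawn as a star with $M$ rays in dimension $\operatorname{polylog}M$. It is convenient to translate the cube to $K=[-\frac12,\frac12]^n$.

\begin{proposition}[Transfer to the cube]\label{prop:cube}
For every $p\in[1,\infty]$, there are maps $\pi\colon K\to Y_k$, $C\colon Y_k\to Y_k$, and $\iota\colon Y_k\to K$ such that the maps $F_\sigma=\iota\circ C\circ f_\sigma\circ\pi$, for strings $\sigma$ of level $k$, have the following properties.
\begin{enumerate}
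\item Every composition of $t$ of them is $\Lambda\lambda^t$-Lipschitz for $\|\cdot\|_p$, with $\Lambda$ as in \eqref{eq:Lambda}.
\item If $\|x-F_\sigma(x)\|_p\le\eps$, then $o_{\last(\sigma)}(\pi(x))=1$.
\end{enumerate}
\end{proposition}

The metric of Theorem~\ref{thm:main} is
\begin{equation}\label{eq:metric}
d(x,y)=\sup_{t\ge0}\ \max_{\sigma_1,\dots,\sigma_t}\ \lambda^{-t}\,
\bigl\|F_{\sigma_t}\circ\dots\circ F_{\sigma_1}(x)-F_{\sigma_t}\circ\dots\circ F_{\sigma_1}(y)\bigr\|_p .
\end{equation}
It is built from the whole family, so it says nothing about which member the oracle holds.

\section{Conclusion and Further Directions}

Knowing the metric does not make Banach's theorem query-efficient, even when that metric is exponentially close to $\ell_\infty$. Our construction leaves the following questions unanswered.

\begin{enumerate}
\item \textbf{The true growth rate.} Each level of the recursion needs $\ell$ copies of the previous one, which limits the bound to quasi-polynomial size. Can a known metric near a norm force exponentially many queries, or is there always a quasi-polynomial algorithm?

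\item \textbf{Explicit metrics.} The floors come from an existence argument, and we do not claim that \eqref{eq:metric} can be evaluated in polynomial time. Does the bound hold for a metric computed by a small circuit?

\item \textbf{Fixed dimension.} Is there a metric on $[0,1]^3$, bi-Lipschitz equivalent to the Euclidean one, that needs superpolynomially many queries in $\log\frac1\eps$ and $\log\frac1{1-\lambda}$?

\item \textbf{Nearly Euclidean metrics.} For $p=2$, the factor $\sqrt2$ is the cost of our retraction onto a star. Can a known metric be hard at distortion $1+o(1)$?
\end{enumerate}

\appendix

\section{Omitted Proofs in Section~\ref{sec:family}}\label{app:family}

\subsection{Proof of Proposition~\ref{prop:size}}

We first collect the operations that preserve tameness.

\begin{lemma}[Rules for tame functions]\label{lem:rules}
In a space with at most $D^2$ registers, the following hold.
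\begin{enumerate}
\item[(a)] Constants and coordinates of $R$ are $R$-tame. The $R$-tame functions are closed under $\min$, $\max$, convex combinations, and addition of constants.
\item[(b)] An $M^2$-Lipschitz function of the registers before $R$ is $R$-tame.
\item[(c)] A $(w/M)$-Lipschitz function is $R$-tame for every $R$. This applies to $\psi_\kappa(\bar y)$ whenever each coordinate of $\bar y$ is tame for its register.
\item[(d)] Let $F_i$ be tame self-maps of a block of consecutive registers that forms a copy of some $Y_j$ or $Z_j$. Let the gates $s_i$ be $24M$-Lipschitz functions of the registers before the block, at most one of them positive at each point. Then every output coordinate of $\Sw((s_i,F_i)_i)$ is tame for its register.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows directly from \eqref{eq:tame}. Part (b) holds because earlier registers have weight at least $M^3W_R$. For (c), use $W_R\le1$ and $w\|\cdot\|\le\|\cdot\|_W$. A tame coordinate is $(1/w)$-Lipschitz, so $\psi_\kappa(\bar y)$ is $(a/w)$-Lipschitz, and $a/w\le w/M$.

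For (d), fix $i$. The coordinates of $S_{s_i}\circ F_i$ are tame by (a)--(c) and induction on the level of the register, since $(k+1)s_i$ is $M^2$-Lipschitz. This proves \eqref{eq:tame} for two points at which the switch can use the same index. A point where all gates vanish can use any index.

Suppose instead that $s_i(x)>0$ and $s_{i'}(\tilde x)>0$ with $i\ne i'$. Let $\Delta$ be the maximum-norm distance between $x$ and $\tilde x$ in the registers before the block. Since $s_i(\tilde x)=s_{i'}(x)=0$, both positive gates are at most $24M\Delta$. Induction on the level gives $\|S_sv-S_0v\|\le(k+1)s$ for all $v$, and $S_0$ is constant. The two outputs therefore differ by at most $48(k+1)M\Delta\le M^2\Delta$ in every coordinate. We conclude as in (b).
\end{proof}

\paragraph{Registers.}
The number $\nu_j$ of registers satisfies $\nu_0=1$ and $\nu_j=\ell(D+1+\nu_{j-1})$. By induction, $\nu_j\le D(3\ell)^j\le D^2$.

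\paragraph{Tameness.}
Level zero follows from (a). Assume that the maps of level $j-1$ are tame, and consider \eqref{eq:stage}. The gates $s_i$ are $10$-Lipschitz functions of $H_1,\dots,H_D$, so (d) handles $\bar y$. In the formulas for $\bar H_i$, the cap $c_i$ is handled by (b), and $h_i+\gamma_j$ by (a). The floors and $\eta\,o_{\kappa_i}(y)$ are handled by (c), as $4M\eta\le w/M$. The vote is a $4M$-Lipschitz function of the registers before $r$, so (a) and (b) handle $\bar r$. Thus $G_\sigma$ is tame.

Since $\chi$ is $8M$-Lipschitz, $\alpha_m$ is a $12M$-Lipschitz function of $z_1,\dots,z_{m-1}$. Applying (d) to \eqref{eq:f} shows that $f_\sigma$ is tame.

\paragraph{The ruler.}
The progress $\Phi$ is $10D$-Lipschitz, and $\gamma_j\le\gamma_{j-1}\le\delta$. The stated bound on $\rho_j$ follows by induction.

To partition $Z_j$, we record the following data:
\begin{itemize}
\item the part containing $y$ in an optimal partition of $Y_{j-1}$;
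\item an interval of length $\gamma_j/(6M)$ containing $\Phi(z)\in[0,D]$;
\item an interval of length $\delta/(3M)$ containing $r$;
\item for each $i$, a key attaining $\widehat H_i$ and an interval of length $\delta/(3M)$ containing $\widehat H_i$.
\end{itemize}
By \eqref{eq:ratchet}, the unrecorded coordinates of $H_i$ lie in $[0,a]$, and $a\le\delta/(3M)$. Hence stages with the same data are at $\rho_j$-distance at most $1/(3M)$. There are at most $2^n/\gamma_j$ choices for $\Phi$, and at most $2^{3n}$ for each of $r,H_1,\dots,H_D$. Together with \eqref{eq:gamma}, this gives
\begin{align*}
\log(1/\gamma_j)&\le4n+\log(1/\gamma_{j-1})+2\log N_{j-1},\\
\log N_j&\le\ell\bigl(\log N_{j-1}+\log(1/\gamma_j)+3n(D+2)\bigr).
\end{align*}
Let $B_j=5nD(8\ell)^j$. Both logarithms are at most $B_0$ at level zero. If both are at most $B_{j-1}$ at level $j-1$, then at level $j$ they are at most $4B_{j-1}$ and $6\ell B_{j-1}$, respectively, and hence at most $B_j$. Finally, $B_j\le5nD^2\le5n^{3/2}$ by \eqref{eq:param}. \qed

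\subsection{Proof of Proposition~\ref{prop:election}}

We use induction on $j$. Along any short cycle, the jumps change each coordinate by at most $\delta$ in total.

\paragraph{Level zero.}
Let $\kappa$ be the largest key used by the cycle. Some step must return the second argument of the maximum in its definition. Otherwise every step would decrease $y$ by $1/(8M^2)>\delta$, and the cycle could not close. After that step $y\le\kappa/M$, and no step raises $y$ above $\max\{y,\kappa/M\}$. Thus $y_t\le\kappa/M+\delta$ for all $t$.

After a step with key $\kappa$, we have $y\ge\kappa/M$, and one round of the cycle loses at most $1/(8M)+\delta$. Therefore $|y_t-\kappa/M|\le1/(4M)$ and $o_\kappa(y_t)=1$ for all $t$.

\medskip
Now let $j\ge1$ and assume the proposition at level $j-1$. We first analyze one stage.

\begin{lemma}[A stage finishes or splits the strings]\label{lem:stage}
Let $(z_t,\sigma_t)_t$ be a short cycle for the maps $G_\sigma$ on $Z_j$, with votes $v_t=v_{\sigma_t}(z_t)$.
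\begin{enumerate}
\item[(i)] If all $\sigma_t$ have the same checkpoints $\kappa_1,\dots,\kappa_D$, then $H_D^{\kappa_D}\ge0.4$ at every $z_t$, and all votes are $0$.
\item[(ii)] Otherwise every vote is $0$ or $1$, and both values occur.
\end{enumerate}
In both cases, the register $r$ of every $z_t$ is within $1/(8M)$ of the mean vote.
\end{lemma}

\begin{proof}
Let $b\in\{0,\dots,D\}$ be the largest number such that all $\sigma_t$ have the same first $b$ checkpoints. Call an index $i\le b$ \emph{complete} if $h_i\ge0.4$ at every $z_t$. Below, ``throughout'' means at all points $z_t$ and $G_{\sigma_t}(z_t)$. We will use the following observation twice.

\begin{quote}
$(*)$ Let $i\le\min\{b+1,D\}$. Suppose that all indices before $i$ are complete and that $h_i\le0.1$ at the start of every step. Then there is a key $\kappa$, which is the $i$th checkpoint of some $\sigma_t$, with $o_\kappa(y_t)=1$ for all $t$.
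\end{quote}
Indeed, the hypotheses give $s_i=1$ at every step. The fibers then form a short cycle $(y_t,\sigma_t^i)_t$ of level $j-1$, and the induction hypothesis applies.

\paragraph{Step 1: A shared checkpoint leaves its floor.}
Let $i\le b$, and suppose that all earlier indices are complete. Then $c_i=1$ at every step, so each step sends $h_i$ to at least $\min\{1,h_i+\gamma_j\}$. Only jumps can decrease $h_i$. Hence any two of its values throughout the cycle differ by at most $\delta$.

We claim that one of these values is at least $\eta$. This is clear if $h_i>0.1$ somewhere. Otherwise $(*)$ gives $o_{\kappa_i}(y_t)=1$, and \eqref{eq:stage} raises $h_i$ to at least $\eta$. Consequently $h_i\ge\eta-\delta>a$ throughout, and \eqref{eq:ratchet} gives $\widehat H_i=h_i$ throughout.

\paragraph{Step 2: All indices up to $b$ are complete.}
Suppose not, and let $i_0\le b$ be the first incomplete index. Step~1 applies to every $i\le i_0$. In particular, $\widehat H_{i_0}<0.4+\delta<0.5$ throughout, so all terms of $\Phi$ after the $i_0$th vanish throughout. No step decreases $\widehat H_1,\dots,\widehat H_{i_0}$, so no step decreases any of the other terms.

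Fix a step, and let $i\le i_0$ be the first index with $\widehat H_i<0.6$ at its start. The $i$th term of $\Phi$ equals $\widehat H_i$ both before and after this step, so it grows by at least $\gamma_j$. Thus every step increases $\Phi$ by at least $\gamma_j$. By the definition of $\rho_j$, all jumps together change $\Phi$ by at most $\gamma_j/2$. This is impossible on a cycle.

If $b=D$, then every $h_i$ is at least $0.4$ at every $z_t$. All gates $s_i$ vanish, and so do the votes. This proves (i).

\paragraph{Step 3: A disputed checkpoint splits the vote.}
Suppose that $b<D$, and put $i=b+1$. For each key $\kappa$, some step uses a string whose $i$th checkpoint differs from $\kappa$. After that step, $H_i^\kappa\le a$. Any step sends $H_i^\kappa$ to at most $\max\{\eta,H_i^\kappa+\gamma_j\}$. Hence $H_i^\kappa\le\eta+M\gamma_j+\delta<0.1$ throughout, for every $\kappa$.

It follows that $s_i=1$ at every step, that the other gates vanish, and that $(*)$ supplies a key $\kappa$. All readouts other than $o_\kappa$ vanish at every $y_t$. So $v_t=1$ if the $i$th checkpoint of $\sigma_t$ is $\kappa$, and $v_t=0$ otherwise. The value $1$ occurs by $(*)$, and the value $0$ occurs because these checkpoints are not all equal. This proves (ii).

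\paragraph{Step 4: The register $r$ holds the mean.}
Step $t$ changes $r$ by $M^{-3}(v_t-r_t)$. These changes sum to at most $\delta$ in absolute value, so the means of $v_t$ and $r_t$ differ by at most $M^3\delta$. Any two values $r_t$ differ by at most $M\cdot M^{-3}+\delta$. The sum of the two errors is less than $1/(8M)$.
\end{proof}

\paragraph{Completing the induction.}
Let $(x_t,\sigma_t)_t$ be a short cycle in $Y_j$. We show by induction on $m$ that the activity $\alpha_m$ is $0$ or $1$ at every step, and that the set $A_m$ of steps with $\alpha_m=1$ is nonempty. For $m=1$ this holds by definition.

Assume it for $m$. Steps outside $A_m$ leave stage $m$ unchanged. Delete them and merge the adjacent jumps. By the triangle inequality, the $m$th stages of the steps in $A_m$ form a short cycle for the maps $G_\sigma$. Apply Lemma~\ref{lem:stage} to it, and let $\mu$ be its mean vote. Since $\mu$ is a fraction with denominator at most $M$, there are three possibilities.
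\begin{itemize}
\item Case (i) holds. Then $\mu=0$, so $\chi(r_m)=0$ at all steps of $A_m$, and $A_{m+1}=A_m$.
\item Case (ii) holds and $1/M\le\mu\le1/2$. Then $\chi(r_m)=1$ at all steps of $A_m$, and $A_{m+1}$ consists of those with vote $1$.
\item Case (ii) holds and $\mu\ge1/2+1/(2M)$. Then $\chi(r_m)=0$ at all steps of $A_m$, and $A_{m+1}$ consists of those with vote $0$.
\end{itemize}
In each case \eqref{eq:activity} gives $\alpha_{m+1}\in\{0,1\}$ at every step, and $A_{m+1}\ne\emptyset$.

Once case (i) occurs, it occurs at all later stages. Case (ii) needs at least two steps and gives $|A_{m+1}|\le|A_m|/2$. As $|A_1|\le M=2^{\ell-1}$, stage $\ell$ is in case (i). Let $\kappa$ be the common last key of the strings in $A_\ell$. The coordinate $H_D^\kappa$ of stage $\ell$ is at least $0.4$ at the start of every step in $A_\ell$. At any other step, it is within $\delta$ of its value at the start of the next step in $A_\ell$. It is therefore at least $0.3$ at every $x_t$, which means that $o_\kappa(x_t)=1$. \qed

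\subsection{Proof of Proposition~\ref{prop:floors}}

A \emph{feedback set} of a digraph is a set of vertices meeting every directed cycle. The next lemma is a weak form of known region-growing bounds \cite{Seymour,ENSS}. We include a proof of the version that we need.

\begin{lemma}[Spreading feedback sets]\label{lem:feedback}
Let $\Gamma$ be a digraph on $P\ge1$ vertices, with $\log(2P)\le M^{1/8}$ and with no directed cycle of length at most $M$. Then $\Gamma$ has feedback sets $X_1,\dots,X_M$ such that each vertex lies in at most $M^{2/3}$ of them.
\end{lemma}

\begin{proof}
Put $\xi=M^{-3/4}$ and $T=M/2-1$. Give the vertices weights that are at least $1$ and sum to $2P$. We claim that every nonempty induced subgraph, of total weight $B$, has a feedback set of weight at most $\xi B\log B$.

We use induction on the number of vertices. If the subgraph has no arc, take the empty set. Otherwise choose an arc $(u,v)$. The vertices reachable from $v$ in at most $T$ steps are disjoint from those that reach $u$ in at most $T$ steps, since a common vertex would give a cycle of length at most $2T+1<M$. Reversing all arcs if necessary, assume that the first set has weight at most $B/2$.

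Let $V_i$ be the set reachable from $v$ in at most $i$ steps, and let $B_i$ be its weight. Since $(1+\xi)^T\ge2^{\xi T}>2P$, some $i<T$ has $B_{i+1}\le(1+\xi)B_i$. Delete $V_{i+1}\setminus V_i$. Every remaining cycle lies inside $V_i$ or outside $V_{i+1}$. Applying the induction hypothesis to these two proper subsets gives a feedback set of weight at most
\[
\xi B_i+\xi B_i\log(B/2)+\xi(B-B_i)\log B=\xi B\log B .
\]
This proves the claim.

For a probability distribution $\mu$ on the vertices, use the weights $1+P\mu(v)$. The claim gives a feedback set $X$ with $\mu(X)\le2\xi\log(2P)\le\frac12M^{-1/3}$. By the minimax theorem, there is a random feedback set that contains each vertex with probability at most $\frac12M^{-1/3}$. Draw $M$ independent copies. By Hoeffding's inequality, a given vertex lies in more than $M^{2/3}$ of them with probability at most $\exp(-M^{1/3}/2)<1/P$. A union bound finishes the proof.
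\end{proof}

Write $\rho=\rho_{j-1}$ and $N=N_{j-1}$. Partition $Y_{j-1}$ into $N$ cells of $\rho$-diameter at most $1/(3M)$. The \emph{type} of a step $(y,\sigma)$ is the pair $(U,V)$ of cells with $y\in U$ and $f_\sigma(y)\in V$. Let $\Gamma$ have the types of unfinished steps as vertices, with an arc
\[
(U,V)\to(U',V')\qquad\text{whenever}\qquad\dist_\rho(V,U')<\frac1{3M}.
\]
Loops are allowed in this definition.

Suppose that $\Gamma$ had a directed cycle of length at most $M$. Choose an unfinished step of each type on it. Each jump between consecutive steps has $\rho$-length at most $3\cdot\frac1{3M}$. These steps therefore form a short cycle, which contradicts Proposition~\ref{prop:election}. Moreover, $\Gamma$ has at most $N^2$ vertices, and $\log(2N^2)\le M^{1/8}$ by Proposition~\ref{prop:size} and \eqref{eq:param}. Lemma~\ref{lem:feedback} gives feedback sets $X_\kappa$ for $\kappa\in[M]$.

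Number the vertices of the acyclic digraph $\Gamma-X_\kappa$ by $\operatorname{rk}_\kappa(\cdot)\in[N^2]$, strictly increasing along arcs. Define
\[
\psi_\kappa(y)=\gamma_j\max_{(U,V)\in\Gamma-X_\kappa}\operatorname{rk}_\kappa(U,V)\,\bigl(1-3M\dist_\rho(y,V)\bigr)_+ ,
\]
where the empty maximum is $0$. Then $0\le\psi_\kappa\le\gamma_jN^2\le a$. By Proposition~\ref{prop:size} and \eqref{eq:gamma}, the Lipschitz constant of $\psi_\kappa$ is at most $\gamma_jN^2\cdot3M\cdot20D/\gamma_{j-1}=a$. So these functions are valid floors.

Let $(y,\sigma)$ be an unfinished step of type $e$, and let $\kappa$ satisfy $e\notin X_\kappa$. This excludes at most $M^{2/3}$ keys. The term of $e$ gives $\psi_\kappa(f_\sigma(y))\ge\gamma_j\operatorname{rk}_\kappa(e)$. Any vertex whose term is positive at $y$ has an arc to $e$, and hence a smaller rank. Therefore $\psi_\kappa(y)\le\gamma_j(\operatorname{rk}_\kappa(e)-1)$, which proves \eqref{eq:rise}. \qed

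\subsection{Proof of Proposition~\ref{prop:leak}}

At level zero, take $g(\kappa)=f_\kappa(x)$. Let $j\ge1$, and let $\sigma^i$ be the substring containing position $q$. The substrings $\sigma^1,\dots,\sigma^{i-1}$ are fixed, and the checkpoint $\kappa_i$ is uniform. Consider one stage $z=(H_1,\dots,H_D,y,r)$ of $x$. Let $g'$ be the function that the induction hypothesis provides for $y$ and the fixed part of $\sigma^i$.

\paragraph{The exceptional events.}
We exclude three events.
\begin{enumerate}
\item[(E1)] $f_{\sigma^i}(y)\ne g'(\sigma[q])$.
\item[(E2)] $H_i^{\kappa_i}>\psi_{\kappa_i}(y)$ or $o_{\kappa_i}(y)>0$.
\item[(E3)] Position $q$ is not the last one of $\sigma^i$, neither (E1) nor (E2) occurs, and
\[
\psi_{\kappa_i}\bigl(g'(\sigma[q])\bigr)<\psi_{\kappa_i}(y)+\gamma_j .
\]
\end{enumerate}
The first has probability at most $\beta_{j-1}$, and the second at most $2/M$. For the third, suppose that $q$ is not the last position of $\sigma^i$, and condition on $\sigma[q]$. This fixes the point $y'=g'(\sigma[q])$ and leaves $\kappa_i$ uniform. If (E3) is still possible, then some unfinished step leads from $y$ to $y'$. By Proposition~\ref{prop:floors}, at most $M^{2/3}$ keys $\kappa$ then satisfy $\psi_\kappa(y')<\psi_\kappa(y)+\gamma_j$. Hence (E3) has probability at most $M^{-1/3}$.

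\paragraph{The answer outside these events.}
Assume that none of the events occurs. We show that $v_\sigma(z)$ and $G_\sigma(z)$ are determined by $\sigma[q]$ and the fixed keys.

We have $h_i=\psi_{\kappa_i}(y)\le a$. Thus $s_{i'}=c_{i'}=0$ for $i'>i$, and $s_i=\ramp_{0.2}(u_{i-1})$. All gates and caps are therefore determined by the fixed keys. So is the vote, because its terms with index at least $i$ vanish, and hence so is $\bar r$. The new fiber $\bar y$ uses only $f_{\sigma^1}(y),\dots,f_{\sigma^i}(y)$, so it is determined by $\sigma[q]$ and the fixed keys. The same is then true of the ratchets before $i$, and of the ratchets after $i$, which land on their floors.

It remains to consider $\bar H_i$. If $q$ is the last position of $\sigma^i$, then $\kappa_i=\sigma[q]$ and we are done. Otherwise we claim that $\bar H_i$ also lies entirely on its floors. This is immediate if $c_i=0$. If $c_i>0$, then $u_{i-1}>0.3$, so $s_i=1$ and $\bar y=g'(\sigma[q])$. Since (E2) and (E3) do not occur,
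\[
\max\{h_i+\gamma_j,\ \eta\,o_{\kappa_i}(y)\}=\psi_{\kappa_i}(y)+\gamma_j\le\psi_{\kappa_i}(\bar y),
\]
and \eqref{eq:stage} gives $\bar H_i^{\kappa_i}=\psi_{\kappa_i}(\bar y)$, as claimed.

Finally, by \eqref{eq:activity} and \eqref{eq:f}, the point $f_\sigma(x)$ depends on $\sigma$ only through the values $v_\sigma(z_m)$ and $G_\sigma(z_m)$. A union bound over the stages shows that it is a function of $\sigma[q]$ outside an event of probability at most
\[
\ell\bigl(\beta_{j-1}+2/M+M^{-1/3}\bigr)\le4\ell\beta_{j-1}=\beta_j .\tag*{\qed}
\]

\section{Omitted Proofs in Sections~\ref{sec:problem} and~\ref{sec:metric}}\label{app:metric}

\subsection{Technical lemmas}

\begin{lemma}[Damping]\label{lem:damp}
There is a map $C\colon Y_k\to Y_k$ with $\|C(x)-x\|\le2\eps$ for all $x$, such that every composition $T$ of $t$ maps of the form $C\circ f_\sigma$ satisfies
\begin{equation}\label{eq:word}
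\|T(x)-T(\tilde x)\|_R\le\lambda^t\max\bigl\{\|x-\tilde x\|_R,\ \|x-\tilde x\|_W/M\bigr\}
\qquad\text{for every register }R .
\end{equation}
\end{lemma}

\begin{proof}
Define $C$ by recursion on the level. On a plain register, and on a ratchet with fiber $y$, let
\[
r\mapsto\lambda r,\qquad H^\kappa\mapsto\max\{\psi_\kappa(C(y)),\ \lambda H^\kappa-\eps\}.
\]
By induction $\|C(y)-y\|\le2\eps$, so every floor moves by at most $2a\eps\le\eps$. A coordinate on its floor therefore stays on its floor, and \eqref{eq:ratchet} is preserved. Each new height lies in $[H^\kappa-2\eps,\,H^\kappa+\eps]$, which continues the induction.

A second induction shows that $C$ itself satisfies \eqref{eq:word} with $t=1$. The terms $\lambda r$ and $\lambda H^\kappa-\eps$ contribute at most $\lambda\|x-\tilde x\|_R$. Since $C$ is nonexpansive on the fiber, the floor term contributes at most $(a/w)\|x-\tilde x\|_W\le\lambda\|x-\tilde x\|_W/M$.

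Bounds of the form \eqref{eq:word} are preserved under composition, with their factors multiplied. Each $f_\sigma$ satisfies such a bound with factor $1$ because it is tame. This proves the lemma.
\end{proof}

\begin{lemma}[A star in low dimension]\label{lem:star}
For every $p\in[1,\infty]$, there are $\ell_p$-unit vectors $e_1,\dots,e_M\in\mathbb R^{k^7}$, functions $\omega_\kappa\colon\mathbb R^{k^7}\to\mathbb R_{\ge0}$, and a number $L\in[1,2]$ with the following properties.
\begin{enumerate}
\item[(i)] Each $\omega_\kappa$ is $L$-Lipschitz for $\|\cdot\|_p$, and at most one of them is positive at any point.
\item[(ii)] We have $\omega_\kappa(te_\kappa)=t$ for all $t\ge0$.
\item[(iii)] We have $L=2^{\min\{1/p,\,1-1/p\}}+O(1/k)$, and $L=1$ if $p=\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first find unit vectors with
\begin{equation}\label{eq:separated}
\|te_\kappa-t'e_{\kappa'}\|_p\ge(t+t')/L\qquad\text{for }\kappa\ne\kappa'\text{ and }t,t'\ge0 .
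\end{equation}
For $p\ge2$, take $M$ sign vectors of length $k^7$, any two of which differ in at least a $\frac12-\frac1k$ fraction of positions, and normalize them. The differing positions give \eqref{eq:separated} with $L=(\frac12-\frac1k)^{-1/p}$.

For $p<2$, take $M$ words in $[k]^{k^6}$, any two of which agree in at most a $2/k$ fraction of positions. Replace each letter by the corresponding standard basis vector of $\mathbb R^k$, and normalize. Then
\[
\|te_\kappa-t'e_{\kappa'}\|_p^p\ge(1-2/k)(t^p+t'^p)\ge(1-2/k)\,2^{1-p}(t+t')^p ,
\]
which gives \eqref{eq:separated} with $L=2^{1-1/p}(1-2/k)^{-1/p}$. Both families exist: by Hoeffding's inequality, a random pair fails with probability at most $e^{-2k^4}<M^{-2}$.

Now use McShane's extension formula \cite{McShane}:
\[
\omega_\kappa(b)=\sup_{t\ge0}\bigl(t-L\|b-te_\kappa\|_p\bigr)_+ .
\]
Since $L\ge1$, this is at most $\|b\|_p$, and (ii) follows. Each $\omega_\kappa$ is $L$-Lipschitz. If $\omega_\kappa(b)$ and $\omega_{\kappa'}(b)$ were both positive, there would be $t,t'$ with $t+t'>L\|b-te_\kappa\|_p+L\|b-t'e_{\kappa'}\|_p$. This contradicts \eqref{eq:separated}.
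\end{proof}

\subsection{Proof of Proposition~\ref{prop:cube}}

\paragraph{Step 1: Encoding and decoding.}
Assign disjoint blocks of coordinates of $K$ to the registers of $Y_k$: one coordinate for each plain register and $k^7$ for each ratchet. This is possible because $k^7D^2\le n$. Write $x_R$ for the block of $x\in K$ assigned to $R$.

The map $\iota$ sets unused coordinates to zero. It encodes a plain register $r$, and a ratchet $H$ with fiber $y$, by
\[
x_R=W_R\,r,\qquad x_R=W_R\sum_\kappa\bigl(H^\kappa-\psi_\kappa(y)\bigr)e_\kappa .
\]
The sum has at most one nonzero term, so $\iota$ takes values in $K$. The map $\pi$ decodes the plain registers first and then the ratchets in order of increasing level:
\[
r=\clip(x_R/W_R),\qquad H^\kappa=\min\{1,\ \psi_\kappa(y)+\omega_\kappa(x_R)/W_R\}.
\]
By Lemma~\ref{lem:star}, $\pi$ takes values in $Y_k$ and $\pi\circ\iota$ is the identity. Take $C$ from Lemma~\ref{lem:damp}.

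\paragraph{Step 2: The Lipschitz bound for decoding.}
For $x,\tilde x\in K$, put $\Delta=\|x-\tilde x\|_p$ and $\Delta_R=\|x_R-\tilde x_R\|_p$. Let $\theta=2a/w\le2^{-2n}$. The definition of $\pi$ gives
\[
\|\pi(x)-\pi(\tilde x)\|_R\le L\Delta_R+(a/w)\|\pi(x)-\pi(\tilde x)\|_W .
\]
Maximizing over $R$ and substituting back, we obtain
\begin{equation}\label{eq:pi}
\|\pi(x)-\pi(\tilde x)\|_W\le2L\Delta,\qquad \|\pi(x)-\pi(\tilde x)\|_R\le L(\Delta_R+\theta\Delta).
\end{equation}

\paragraph{Step 3: The Lipschitz bound for compositions.}
A composition of $t\ge1$ maps $F_\sigma$ equals $\iota\circ T\circ\pi$, with $T$ as in Lemma~\ref{lem:damp}. Fix a ratchet $R$. Let $E_\kappa(x)$ be the value of $W_R(H^\kappa-\psi_\kappa(y))$ at the state $T(\pi(x))$. By \eqref{eq:word} and \eqref{eq:pi}, the term $W_RH^\kappa$ changes by at most $\lambda^tL\max\{\Delta_R+\theta\Delta,\,2\Delta/M\}$ between $x$ and $\tilde x$. The floor term changes by at most $\lambda^tL\theta\Delta$. Hence
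\begin{equation}\label{eq:block}
|E_\kappa(x)-E_\kappa(\tilde x)|\le\lambda^tL\bigl(\max\{\Delta_R,\,2\Delta/M\}+2\theta\Delta\bigr).
\end{equation}

We claim that the same quantity bounds the $\ell_p$ distance between the blocks $R$ of the two images. This is clear if both blocks lie on one ray of the star. Otherwise, consider the segment from $x$ to $\tilde x$. The sets $\{E_\kappa>0\}$ are open and pairwise disjoint, and the endpoints lie in different ones. By connectedness, all $E_\kappa$ vanish at some point of the segment. Apply \eqref{eq:block} to the two subsegments and add. The right side of \eqref{eq:block} is positively homogeneous in $x-\tilde x$, so the two bounds sum to the bound for the whole segment. This proves the claim. For a plain register, the same bound follows directly from \eqref{eq:word} and \eqref{eq:pi}.

If $p=\infty$, then $L=1$, and the maximum over blocks is at most $\lambda^t(1+2\theta)\Delta\le\lambda^t(1+2^{-n})\Delta$. If $p<\infty$, each block differs by at most $\lambda^tL(\Delta_R+3\Delta/M)$. Minkowski's inequality bounds the total by $\lambda^tL(1+3n/M)\Delta$. Since $n/M=o(1)$, part~1 follows.

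\paragraph{Step 4: Approximate fixed points display the last key.}
Suppose that $\|x-F_\sigma(x)\|_p\le\eps$, and let $y=\pi(x)$. Since $\pi(F_\sigma(x))=C(f_\sigma(y))$, inequality \eqref{eq:pi} gives $\|y-C(f_\sigma(y))\|_W\le4\eps$. By Lemma~\ref{lem:damp}, $\|y-f_\sigma(y)\|\le6\eps/w$. Proposition~\ref{prop:size} now yields
\[
\rho_k\bigl(f_\sigma(y),y\bigr)\le\frac{120\,D\,\eps}{w\,\gamma_k}\le2^{-n^2+O(n^{3/2})}\le1 .
\]
So the single step $(y,\sigma)$ is a short cycle, and Proposition~\ref{prop:election} gives $o_{\last(\sigma)}(y)=1$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

\paragraph{The metric.}
The function $d$ in \eqref{eq:metric} is a supremum of pseudometrics. The term $t=0$ gives $d(x,y)\ge\|x-y\|_p$, and Proposition~\ref{prop:cube} gives $d(x,y)\le\Lambda\|x-y\|_p$. Thus $d$ is a complete metric satisfying part~1. Each term of $d(F_\sigma(x),F_\sigma(y))$ is $\lambda$ times a term of $d(x,y)$, so every $F_\sigma$ is a $\lambda$-contraction for $d$.

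The hard input is $F_\sigma$ for a uniformly random $\sigma\in[M]^Q$. Choose $c$ so that $n^{c\log n/\log\log n}<Q$, and consider an algorithm with fewer than $Q$ queries. We may assume that it makes exactly $Q-1$.

\paragraph{An idealized run.}
For $q\in[Q]$ and $x\in K$, apply Proposition~\ref{prop:leak} to $\pi(x)$ and the first $q-1$ keys. With the resulting function $g$, define $F_\sigma^{(q)}(x)=\iota(C(g(\sigma[q])))$. This oracle depends only on the first $q$ keys. For every fixed $x$,
\begin{equation}\label{eq:hybrid}
\Pr\bigl[F_\sigma(x)\ne F_\sigma^{(q)}(x)\ \big|\ \sigma[1],\dots,\sigma[q-1]\bigr]\le\beta_k=M^{-1/3+o(1)} .
\end{equation}
In the \emph{idealized run}, the $q$th query is answered by $F_\sigma^{(q)}$. The state of the algorithm before that query depends only on the first $q-1$ keys. In particular, the output $x$ is independent of $\last(\sigma)$. By Proposition~\ref{prop:cube}, the output can be valid only if $o_{\last(\sigma)}(\pi(x))=1$. At most one key has this property, so the idealized run succeeds with probability at most $1/M$.

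\paragraph{Randomized algorithms.}
Fix the random bits. The real and idealized runs coincide unless, for some $q$, the oracles $F_\sigma$ and $F_\sigma^{(q)}$ differ at the $q$th idealized query. By \eqref{eq:hybrid} and \eqref{eq:param}, the real run succeeds with probability at most $1/M+Q\beta_k=o(1)$.

\paragraph{Quantum algorithms.}
We use the hybrid argument of \cite{BBBV}. There are finitely many query points and strings, so all answers can be encoded exactly in a finite register. Let $O$ and $O_q$ be the query unitaries of $F_\sigma$ and $F_\sigma^{(q)}$, and let $\phi_q$ be the idealized state before query $q$. The quantity $\|(O-O_q)\phi_q\|_2^2$ is at most four times the squared amplitude that $\phi_q$ places on points where the two oracles differ. Since $\phi_q$ depends only on the first $q-1$ keys, \eqref{eq:hybrid} bounds its expectation by $4\beta_k$.

Replacing the oracles one at a time shows that the final states are at distance at most $\sum_q\|(O-O_q)\phi_q\|_2$. This has expectation at most $2Q\sqrt{\beta_k}$. The success probability is therefore at most $1/M+4Q\sqrt{\beta_k}=o(1)$. Translating $K$ back to $[0,1]^n$ completes the proof. \qed

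\end{document}
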